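\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
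\newtheorem{eg}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\upshape(\alph*)}}

\begin{document}

\title{Brauer--Manin at the good places of a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swinnerton-Dyer asked whether places of good reduction can take part in the
Brauer--Manin obstruction. For a variety over a global function field, Lazda and
Skorobogatov proved that, if finite extensions of the base field are allowed,
either almost all places take part or only finitely many do. Their method does
not identify the exceptions. We give a criterion for an individual place of good
reduction in terms of the second crystalline cohomology of the model. When the
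Picard scheme of the reduction has no torsion, the criterion is necessary and
sufficient for surfaces, and is so up to a bounded power of the characteristic
in every dimension. For an ordinary K3 surface, the good places that take part
are exactly those of nonordinary reduction.
\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[The places involved in the Brauer--Manin obstruction]\label{problem}
Let $X$ be a smooth, projective, geometrically integral variety over a global
field $K$. A place $v$ of $K$ is \emph{relevant} if $\alpha(P)\neq\alpha(Q)$ for
some $\alpha\in\Br(X)$ and $P,Q\in X(K_v)$. It is \emph{potentially relevant} if
some place above $v$ is relevant for $X_L$, where $L/K$ is a finite, possibly
inseparable, extension. It is \emph{good} if $X_{K_v}$ has a smooth proper model
$\cX$ over the valuation ring $\cO_v$. We then write $X_v$ for the special fiber.

Swinnerton-Dyer asked whether the good places can be ignored in the
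Brauer--Manin obstruction when the geometric Picard group is finitely generated
and torsion free \cite[Question~1]{CTS13}. Over number fields, Bright and Newton
showed that they cannot: if $H^2(X,\cO_X)\neq0$, then every place of good
\emph{ordinary} reduction is potentially relevant \cite[Thm.~C]{BN23}. See also
\cite{ANP25}.

From now on, $K$ has characteristic $p>0$. The quotient of
$\Br(X_{\Kb})[p^\infty]$ by its maximal divisible subgroup is then an extension
of a finite group by the group of points of a connected unipotent group $U_X$.
Valloni \cite{Val} proved that every place is potentially relevant for a
supersingular K3 surface. Lazda and Skorobogatov \cite[Thm.~A, Cor.~B]{LS26} then
found the general dichotomy: only finitely many places are potentially relevant
if both $U_X$ and the torsion component $\Pic^\tau_X$ of the Picard scheme
vanish, and almost all places are potentially relevant otherwise.

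The finite set of exceptions to this dichotomy comes from the generic
representability theorem of Bragg and Olsson \cite{BrO21}, which gives little
control over it. In \cite{LS26} it is made explicit for classes of order prime
to $p$, for constant $X$, and for $X$ with $\Br(X_{\Kb})[p^\infty]=0$. These
results do not decide whether a good place of an ordinary K3 surface can be
potentially relevant. Our aim is to decide which good places are.
\end{pp}

\begin{pp}[The slope defect of a good place]\label{defect}
The second crystalline cohomology of $\cX$ is an $F$-isocrystal $M$ over
$\cO_v$. Its generic slopes are those of $H^2_\cris(X_{\Kb})$, and its special
slopes are those of $H^2_\cris(X_v)$. Let $M^{\le1}\subset M$ be the largest
subobject whose generic slopes are at most $1$, and set
\[
\delta_v:=\text{the multiplicity of $1$ among the generic slopes of }M/M^{\le1}.
\]
This integer is the local invariant that has to be added to $\Pic^\tau_X$ and
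$U_X$.
\end{pp}

\begin{thm}\label{main}
Let $v$ be a good place. Below, $L/K$ ranges over the finite extensions, $w$
over the places of $L$ above $v$, $\alpha$ over $\Br(X_L)$, and $P,Q$ over
$X(L_w)$.
\begin{enumerate}
\item\label{main-a} If $\Pic^\tau_X\neq0$, or $U_X\neq0$, or $\delta_v>0$, then
$v$ is potentially relevant. If $\delta_v>0$, then the differences
$\alpha(P)-\alpha(Q)$ attain arbitrarily large $p$-power orders.
\end{enumerate}
Suppose now that $\Pic^\tau_{X_v}=0$.
\begin{enumerate}[resume]
\item\label{main-b} Let $p^e$ be the exponent of the quotient of
$\Br(X_{\Kb})[p^\infty]$ by its maximal divisible subgroup. If $\delta_v=0$, then
$p^e$ kills all the differences $\alpha(P)-\alpha(Q)$.
\item\label{main-c} If $X$ is a surface, or if $\Br(X_{\Kb})$ is $p$-divisible,
then
\[
v\text{ is potentially relevant}\quad\Longleftrightarrow\quad
U_X\neq0\ \text{ or }\ \delta_v>0.
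\]
\item\label{main-d} If $X_v$ is ordinary, then $v$ is not potentially relevant.
\end{enumerate}
\end{thm}

The condition $\Pic^\tau_{X_v}=0$ holds, for instance, if $X$ is a K3 surface or
if $X_v$ is a complete intersection of dimension at least $2$. The vanishing of
$\delta_v$ can often be read off from Newton polygons.

\begin{thm}\label{newton}
Let $v$ be a good place. If the slope $1$ edge of the Newton polygon of
$H^2_\cris(X_{\Kb})$ lies on the Newton polygon of $H^2_\cris(X_v)$, then
$\delta_v=0$. The converse holds if $1$ is the only slope of
$H^2_\cris(X_{\Kb})$ in the interval $[\frac12,\frac32]$.
\end{thm}

\begin{cor}\label{ordinary}
Suppose that $X$ is ordinary. Suppose also either that $X$ is a K3 surface and
$v$ is good, or that $X$ is a surface in $\bP^3_K$ whose equation has smooth
reduction at $v$. Then $v$ is potentially relevant if and only if $X_v$ is not
ordinary.
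\end{cor}

\begin{rem}
Ordinary reduction thus has opposite effects over number fields and over
function fields. Corollary~\ref{ordinary} also answers Swinnerton-Dyer's
question in the negative for ordinary K3 surfaces in every positive
characteristic, see Example~\ref{quartic}. K3 surfaces of all heights are
treated in Proposition~\ref{K3}.
\end{rem}

\begin{rem}
We do not treat places of bad reduction. At a good place, Theorem~\ref{main}
leaves two cases undecided, both with $\Pic^\tau_X=0$, $U_X=0$, and $\delta_v=0$.
In the first, the Picard scheme acquires torsion in the special fiber. In the
second, $\dim X\ge3$, the finite quotient of $\Br(X_{\Kb})[p^\infty]$ is nonzero,
and $X_v$ is not ordinary.
\end{rem}

\begin{pp}[The method and the plan of the paper]
In \S\ref{evaluation} we reduce potential relevance to a geometric question: do
the Brauer classes of $X_{\Kb}$ extend to the model over the valuation ring $R$
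of an algebraic closure of $K_v$? As in \cite{LS26}, one direction of the
reduction rests on a theorem of Krishna and Majumder. The other is a descent
argument. The gain is that $R$ is perfect, so flat cohomology over $R$ can be
computed by differential forms and by crystalline cohomology, and no
representability theorem for it is needed.

In \S\ref{prime-order} we deal with $\Pic^\tau_X$, with $U_X$, and with ordinary
reduction. The divisible part of the Brauer group corresponds to the solutions
of $\varphi(x)=px$ in $M$, and in \S\ref{eigenvectors} we determine which of these
are defined over $W(R)[\frac1p]$. We prove Theorem~\ref{main} in
\S\ref{criterion}, and Theorem~\ref{newton} and its applications in
\S\ref{applications}.
\end{pp}

\begin{pp}[Notation]\label{notation}
We fix a global field $K$ of characteristic $p$, a smooth, projective,
geometrically integral $K$-variety $X$ of positive dimension, a good place $v$,
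and a smooth proper model $\cX$ over $\cO_v$. The residue field at $v$ is
$\bF_v$. We let $C$ be an algebraic closure of $K_v$, let $R$ be its valuation
ring, and take $\Kb$ inside $C$. For a field $E$ between $K_v$ and $C$, we write
$\cO_E:=E\cap R$.

Every finite extension of $K_v$ is the completion of a finite extension of $K$.
Indeed, Krasner's lemma handles separable extensions, and the purely inseparable
finite extensions of a local field $E$ are the fields $E^{1/p^n}$.
\end{pp}

\begin{pp}[Conventions]
Cohomology with coefficients in a group scheme is fppf cohomology, and
$\Br(Y)=H^2(Y,\mathbb{G}_m)$. Equalities such as $\Pic^\tau_X=0$ are equalities
of group schemes. A cohomology class on $X_{\Kb}$ or on $X_C$ \emph{extends} if
its image on $X_C$ comes from $\cX_R$. We write $Z^j$ and $B^j$ for the sheaves
of closed and of locally exact relative $j$-forms. A smooth proper variety $Y$
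is \emph{ordinary} if $H^i(Y,B^j)=0$ for all $i$ and $j$. The only property of
$U_X$ used in Theorem~\ref{main}~\ref{main-a} is that $U_X\neq0$ if and only if
$\Br(X_{\Kb})[p]$ is infinite, see \cite[\S1]{LS26}.
\end{pp}

\section{Evaluation of Brauer classes and extension to the model}\label{evaluation}

In this section we show that a Brauer class that does not extend makes $v$
potentially relevant (Corollary~\ref{nonextend}), and we prove a converse when
$\Pic^\tau_{X_v}=0$ (Proposition~\ref{descent}).

\begin{lemma}\label{kummer}
Let $E$ be a field between $K_v$ and $C$, and let $m\ge1$. The map
$\Pic(\cX_{\cO_E})\to\Pic(X_E)$ is bijective, and the maps
\[
\Br(\cX_{\cO_E})\to\Br(X_E)\qquad\text{and}\qquad
H^2(\cX_{\cO_E},\mu_m)\to H^2(X_E,\mu_m)
\]
are injective. A class in $H^2(X_E,\mu_m)$ comes from $\cX_{\cO_E}$ if and only if
its image in $\Br(X_E)$ does.
\end{lemma}

\begin{proof}
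By a limit argument \cite[2.1]{Ces15}, we may assume that $E/K_v$ is finite. Then
$\cX_{\cO_E}$ is regular, and its special fiber is an integral principal divisor.
This gives the claims about $\Pic$ and $\Br$. The Kummer sequence gives the rest.
\end{proof}

We use the following result of Krishna and Majumder \cite{KM26} in the form
stated in \cite[Prop.~2.2]{LS26}.

\begin{thm}\label{KM}
Let $E/K_v$ be finite and let $\alpha\in\Br(X_E)$. The evaluation map
$X(E')\to\Br(E')$ of $\alpha$ is constant for every finite extension $E'/E$ if
and only if $\alpha\in\Br(\cX_{\cO_E})+\Br(E)$. \qed
\end{thm}

\begin{cor}\label{nonextend}
Let $L_0\subset\Kb$ be finite over $K$, and let $\alpha\in\Br(X_{L_0})$ be a class
whose image in $\Br(X_{\Kb})$ does not extend. Then there are a finite extension
$L/L_0$, a place $w\mid v$ of $L$, and points $P,Q\in X(L_w)$ with
$\alpha(P)\neq\alpha(Q)$.
\end{cor}

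\begin{proof}
Set $E:=L_0K_v\subset C$. Since $\Br(C)=0$, the class $\alpha$ does not lie in
$\Br(\cX_{\cO_E})+\Br(E)$. By Theorem~\ref{KM}, its evaluation is nonconstant over
some finite extension of $E$. By \S\ref{notation}, this extension has the form
$L_w$.
\end{proof}

For the converse, we must descend an extension of a class along a ramified, and
possibly inseparable, extension of valuation rings. The point is a separatedness
property of the sheaf of $\mu_m$-gerbes. For families of K3 surfaces, this sheaf
is studied in \cite{BrL18}.

\begin{prop}\label{descent}
Suppose that $\Pic^\tau_{X_v}=0$. Then $\Pic^\tau_X=0$. If $E/K_v$ is finite and
the image of $\alpha\in\Br(X_E)$ in $\Br(X_C)$ extends, then
$\alpha\in\Br(\cX_{\cO_E})+\Br(E)$, so $\alpha$ is constant on $X(E)$.
\end{prop}

\begin{proof}
Set $\cO:=\cO_E$, let $\pi\colon\cX_\cO\to\Spec\cO$ be the structure map, and let
$m\ge1$. We have $\pi_*\mu_m=\mu_m$ and $R^1\pi_*\mu_m=\Pic_{\cX_\cO/\cO}[m]$.
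The latter is a proper algebraic space over $\cO$ by
\cite[8.4/3 and 8.4/4]{BLR90}. Its special fiber is trivial, so it is finite, and
then it is trivial by Nakayama's lemma. Since $m$ is arbitrary, $\Pic^\tau_X=0$.
With $\cH:=R^2\pi_*\mu_m$, the Leray spectral sequence gives, for every
$\cO$-scheme $T$, an exact sequence
\begin{equation}\label{leray}
H^2(T,\mu_m)\to H^2(\cX_T,\mu_m)\to\cH(T)\to H^3(T,\mu_m).
\end{equation}

\begin{claim}\label{separated}
Let $T$ be finite and flat over $\cO$. If $b\in H^2(\cX_T,\mu_m)$ vanishes over
the generic fiber $T_E$, then its image in $\cH(T)$ vanishes.
\end{claim}

\begin{proof}
Represent $b$ by a $\mu_m$-gerbe on $\cX_T$. The stack of its trivializations is
its restriction of scalars to $T$, so it is algebraic and locally of finite
presentation over $T$ by \cite[Thm.~1.3]{HR19}. Since $R^1\pi_*\mu_m=0$, any two
trivializations are isomorphic locally on the base, and their automorphism group
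is $\mu_m$. The stack is therefore a $\mu_m$-gerbe over an algebraic space $Z$,
and $Z\to T$ is a monomorphism locally of finite type. Thus $Z$ is a scheme. It
has finitely many points, so it is of finite type over $T$.

The normalization $\widetilde T$ of $T_{\mathrm{red}}$ is a disjoint union of
spectra of valuation rings of finite extensions of $E$. By Lemma~\ref{kummer},
$b$ vanishes over $\widetilde T$. Hence the finite surjection $\widetilde T\to T$
factors through a surjection $\widetilde T\to Z$. It follows that the
monomorphism $Z\to T$ is proper, so it is a closed immersion. Since $Z$ contains
the schematically dense $T_E$, we get $Z=T$. This means that $b$ vanishes fppf
locally on $T$.
\end{proof}

Choose $m$ that kills $\alpha$, and lift $\alpha$ to $a\in H^2(X_E,\mu_m)$. By
Lemma~\ref{kummer} and a limit argument, there is a finite $E'/E$ such that
$a_{E'}$ comes from some $a'\in H^2(\cX_{\cO_{E'}},\mu_m)$. The two pullbacks of
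$a'$ to $T:=\Spec(\cO_{E'}\otimes_\cO\cO_{E'})$ agree over $T_E$, so they agree in
$\cH(T)$ by Claim~\ref{separated}. Hence the image of $a'$ in $\cH(\cO_{E'})$
descends to $\cH(\cO)$.

We have $H^3(\cO,\mu_m)=0$ by \cite[2.9]{Ces15}, so \eqref{leray} lifts the
descended section to some $\widetilde a\in H^2(\cX_\cO,\mu_m)$. The class
$a-\widetilde a_E$ vanishes in $\cH(E')$, hence in $\cH(E)$, and so it comes from
$H^2(E,\mu_m)$. This proves that $\alpha\in\Br(\cX_\cO)+\Br(E)$. Constancy follows
because $X(E)=\cX(\cO)$ and $\Br(\cO)=0$.
\end{proof}

\section{Classes of prime order}\label{prime-order}

Here we prove that $v$ is potentially relevant if $\Pic^\tau_X\neq0$ or
$U_X\neq0$, and that all classes extend if $X_v$ is ordinary. For almost all $v$,
the first two statements are due to Lazda and Skorobogatov. We take from
\cite[\S2]{LS26} the choice of classes and the idea that the integral points of
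$U_X$ form a bounded set. We replace their representability hypotheses by direct
computations that apply at every good place.

\begin{prop}\label{pic}
If $\Pic^\tau_X\neq0$, then $v$ is potentially relevant.
\end{prop}

\begin{proof}
The nonzero proper group scheme $\Pic^\tau_{X_{\Kb}}$ has a subgroup $H$ of prime
order. Its Cartier dual $G$ is $\mu_p$, or $\alpha_p$, or $\bZ/\ell$ for a prime
$\ell$ that may equal $p$. By the isomorphism
$H^1(X_{\Kb},G)\cong\Hom(H,\Pic_{X_{\Kb}})$ of \cite[III.4.16]{Mil80}, there is a
geometrically nontrivial $G$-torsor $\tau$ over $X_L$ for some finite $L/K$.

It suffices to find a finite extension $E$ of $LK_v$ and points $P,Q\in X(E)$ with
$\tau(P)\neq\tau(Q)$ in $H^1(E,G)$. Indeed, we may then enlarge $L$ so that
$E=L_w$. Local duality \cite[III.6.10]{Mil06} gives a $c\in H^1(E,H)$ that pairs
nontrivially with $\tau(P)-\tau(Q)$. The group $H^1(E,H)$ is a quotient of $E$ or
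of $E^\times$, and the pairing is continuous, so we may take $c$ from $H^1(L,H)$.
The class $\tau\cup c\in\Br(X_L)$ then separates $P$ from $Q$.

Suppose that $G$ is $\mu_p$ or $\alpha_p$. Over a dense open $U$, the torsor is
obtained by extracting a $p$-th root of a function $f$. Since $X_{\Kb}$ is normal,
$\tau$ is nontrivial at its generic point, so $df\neq0$. Choose $E$ so that $f$ is
smooth at some point of $U(E)$. Then $f(U(E))$ has nonempty interior, so it lies
in no coset of $E^{\times p}$ or of $E^p$. This gives $P$ and $Q$.

Suppose that $G=\bZ/\ell$. Choose $E$ so that there is a $P_0\in X(E)$, and
subtract a constant class from $\tau$ to arrange that $\tau(P_0)=0$. Let $\eta$ be
the generic point of the special fiber of $\cX_{\cO_E}$. If $\ell\neq p$, then by
Abhyankar's lemma we may enlarge $E$ to make $\tau$ unramified at $\eta$.

If $\tau$ is unramified at $\eta$, then it comes from $\cX_{\cO_E}$ by purity of
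the branch locus. By proper base change, it is nontrivial on the geometric
special fiber. After an unramified extension of $E$, the Lang--Weil estimates
give two rational points of the special fiber, exactly one of which splits in
$\tau$. We let $P$ and $Q$ be lifts of these.

In the remaining case, $\ell=p$ and $\tau$ is ramified at $\eta$. Let $t$ be a
uniformizer of $E$. Near $\eta$, write $\tau$ as $y^p-y=u/t^n$, where $u$ is a
unit and $n>0$ is minimal. If $p\mid n$, then the reduction $\bar u$ is not a
$p$-th power, so $d\bar u\neq0$. After an unramified extension of $E$, choose a
$P\in\cX(\cO_E)$ whose reduction lies in the locus where this description holds
and, if $p\mid n$, where $d\bar u$ does not vanish. Recall that an element of $E$
whose valuation is negative and prime to $p$ has a nonzero class in
$H^1(E,\bZ/p)$. If $p\nmid n$, it follows that $\tau(P)\neq\tau(P_0)$. If
$p\mid n$, choose $Q\equiv P\bmod t$ so that $u(Q)-u(P)$ has valuation $1$. Then
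$(u(Q)-u(P))/t^n$ has valuation $1-n$, so $\tau(P)\neq\tau(Q)$.
\end{proof}

\begin{pp}[Flat cohomology and differential forms]
Let $Y$ be smooth over one of the perfect rings $\Kb$, $C$, $R$, and let $\cC$ be
the Cartier operator. The sequence of \'etale sheaves
\[
0\to\cO_Y^\times/\cO_Y^{\times p}\xrightarrow{d\log}Z^1\xrightarrow{1-\cC}\Omega^1\to0
\]
is exact \cite[III.4.14]{Mil80}, and
$H^{i+1}(Y,\mu_p)=H^i_{\text{\'et}}(Y,\cO_Y^\times/\cO_Y^{\times p})$. We obtain an
exact sequence
\begin{equation}\label{forms}
\cdots\to H^{i-1}(Y,\Omega^1)\xrightarrow{\partial}H^{i+1}(Y,\mu_p)\to
H^i(Y,Z^1)\xrightarrow{1-\cC}H^i(Y,\Omega^1)\to\cdots.
\end{equation}
The sheaves $Z^j$ and $B^j$ of $\cX/\cO_v$ are vector bundles on the Frobenius
twist of $\cX$, and their formation commutes with base change.
\end{pp}

\begin{prop}\label{unipotent}
If $U_X\neq0$, then some class in $\Br(X_{\Kb})[p]$ does not extend.
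\end{prop}

\begin{proof}
The group $H^2(X_{\Kb},\mu_p)$ is infinite. By Lemma~\ref{kummer}, it suffices to
find an element of it that does not extend.

Suppose first that all global $1$-forms on $X_{\Kb}$ are closed. Then $\cC$ is a
$p^{-1}$-linear endomorphism of $H^0(X_{\Kb},\Omega^1)$, so $1-\cC$ is surjective
on this space. By \eqref{forms}, $H^2(X_{\Kb},\mu_p)$ is then an infinite Zariski
closed subset of the finite dimensional vector space $H^1(X_{\Kb},Z^1)$. Some
coordinate takes all but finitely many values in $\Kb$ on this subset, so the
subset is unbounded in $H^1(X_C,Z^1)$. The classes that extend lie in the image
of the finitely generated $R$-module $H^1(\cX_R,Z^1)$, which is bounded.

Suppose next that $d\omega\neq0$ for some $\omega\in H^0(X_{\Kb},\Omega^1)$. Let
$\cU\subset\cX$ be an affine open that meets the special fiber. Endow
$\Omega^j(\cU_C)$ with the ultrametric norm whose unit ball is $\Omega^j(\cU_R)$.
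Then $\|d\xi\|\le\|\xi\|$ for all $\xi$, and $\|\cC z\|\le\|z\|^{1/p}$ for closed
$1$-forms $z$. Let $c\in\Kb$ satisfy $\|c\omega\|>1$, and suppose that
$\partial(c\omega)$ extends. Since $\cU_R$ is affine, \eqref{forms} gives
\[
c\omega=\omega_0+z-\cC z\qquad\text{with }\omega_0\in\Omega^1(\cU_R)
\text{ and }z\in Z^1(\cU_C).
\]
This forces $\|z\|=\|c\omega\|$. Applying $d$, we get
$|c|\,\|d\omega\|\le\|c\omega\|^{1/p}$, which is false for large $|c|$.
\end{proof}

\begin{prop}\label{ord-extend}
Every class in $\Br(X_C)$ of order prime to $p$ extends. If $X_v$ is ordinary,
then every class in $\Br(X_C)$ extends.
\end{prop}

\begin{proof}
The first claim follows from smooth and proper base change. For the second, the
five lemma reduces us to showing that $H^i(\cX_R,\mu_p)\to H^i(X_C,\mu_p)$ is
bijective for every $i$.

By cohomology and base change, $B^1$ and $B^2$ have no cohomology on $\cX_R$.
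Hence both the inclusion and $\cC$ induce bijections
$H^i(\cX_R,Z^1)\to N:=H^i(\cX_R,\Omega^1)$. Together they give a bijective
$p$-linear endomorphism $F$ of the finitely presented $R$-module $N$. The Fitting
ideals of $N$ are principal and equal to their $p$-th powers, so $N$ is free. The
equation $F(x)-x=y$ defines a finite \'etale $R$-scheme for each $y\in N$, and $R$
is strictly Henselian. Thus $F-1$ is surjective on $N$ and on $N\otimes_RC$, and
has the same kernel on both. We conclude by \eqref{forms}.
\end{proof}

\section{Integrality of Frobenius eigenvectors}\label{eigenvectors}

This section is about $F$-isocrystals over $\cO_v$ and does not involve $X$. Its
main result, Proposition~\ref{key}, identifies the solutions of $\varphi(x)=px$
that are defined over $W(R)[\frac1p]$. Lemmas~\ref{katz} and~\ref{gap} will be
used only in \S\ref{applications}.

\begin{pp}[$\varphi$-modules and $F$-isocrystals]\label{phi}
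Write $\cO_v=\bF_v[[t]]$, and set $\Lambda:=W(\bF_v)[[t]]$, with the Frobenius lift
$\sigma$ given by $\sigma(t)=t^p$. The map $t\mapsto[t]$ embeds $\Lambda$ into
$W(R)$ compatibly with Frobenius. Since $\cO_v\subset R\subset C$, we have
\begin{equation}\label{isometric}
\Lambda[\tfrac1p]\cap W(C)=\Lambda\qquad\text{and}\qquad
W(R)[\tfrac1p]\cap W(C)=W(R).
\end{equation}
The ring $\Lambda[\frac1p]$ is a principal ideal domain with unit group
$p^\bZ\Lambda^\times$.

A \emph{$\varphi$-module} is a finite free $\Lambda[\frac1p]$-module $M$ with a
$\sigma$-linear endomorphism $\varphi$ whose matrix is invertible. A
\emph{subobject} is a saturated $\varphi$-stable submodule. Subobjects and the
corresponding quotients are $\varphi$-modules. We write $M_R$ and $M_C$ for the
base changes to $W(R)[\frac1p]$ and $W(C)[\frac1p]$. The \emph{generic} slopes are
those of $M_C$, and the \emph{special} slopes are those of $M/tM$. They have the
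same sum, because the determinant of $\varphi$ is a unit. The special Newton
polygon lies on or above the generic one \cite[2.3.1]{Kat79}.

If two subobjects have generic slopes at most $\lambda$, then so does the
saturation of their sum. Hence there is a largest such subobject $M^{\le\lambda}$,
and $(M/M^{\le\lambda})^{\le\lambda}=0$.

An \emph{$F$-isocrystal} is a $\varphi$-module with connection that is obtained
from a nondegenerate $F$-crystal over $\cO_v$ by evaluating on $\Lambda$ and
inverting $p$. The action $\theta$ of $t\frac{d}{dt}$ satisfies
$\theta\varphi=p\varphi\theta$. The quotient by a horizontal subobject is again an
$F$-isocrystal: as a lattice, take the reflexive hull of the image of the given
one.
\end{pp}

\begin{lemma}\label{horizontal}
If $M$ is an $F$-isocrystal, then $M^{\le\lambda}$ is horizontal.
\end{lemma}

\begin{proof}
The map $\theta\colon M^{\le\lambda}\to M/M^{\le\lambda}$ is $\Lambda$-linear and
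intertwines $p^{-1}\varphi$ with $\varphi$. The saturation of its image is thus a
subobject with generic slopes at most $\lambda-1$, so it vanishes.
\end{proof}

The next lemma and proposition are variants of arguments of de Jong
\cite[\S5 and \S8]{dJ98}, who works with overconvergent rings in place of
$\Lambda$ and $W(R)$.

\begin{lemma}\label{bounded}
If $P\subset W(R)[\frac1p]$ is a finitely generated $\Lambda[\frac1p]$-submodule,
then $P\cap W(R)$ is a finitely generated $\Lambda$-module.
\end{lemma}

\begin{proof}
By \S\ref{notation}, $K_v$ has countably many finite extensions in $C$. Hence $R$
is the union of an increasing sequence of finite free $\cO_v$-modules $\cO_E$,
each a direct summand of the next, and so $R$ is $\cO_v$-free. Lifts of a basis
define a map from the $p$-adic completion of a free $\Lambda$-module to $W(R)$.
It is an isomorphism, since it is one modulo $p$ and both sides are $p$-adically
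complete and $p$-torsion free.

The resulting coordinate functionals $W(R)\to\Lambda$ separate points. As $P$ is
torsion free of finite rank, finitely many of them embed $P$ into
$\Lambda[\frac1p]^n$. They embed $P\cap W(R)$ into the Noetherian module
$\Lambda^n$.
\end{proof}

\begin{prop}\label{key}
For every $\varphi$-module $M$, we have the following equality inside $M_C$:
\[
(M_R)^{\varphi=p}=\big((M^{\le1})_C\big)^{\varphi=p}.
\]
\end{prop}

\begin{proof}
We replace $\varphi$ by $p^{-1}\varphi$ and set $N:=M^{\le0}$. We must then show
that $(M_R)^{\varphi=1}=(N_C)^{\varphi=1}$.

Let $x\in(M_R)^{\varphi=1}$. Evaluation at $x$ is a $\Lambda[\frac1p]$-linear map
$M^\vee\to W(R)[\frac1p]$ that intertwines $\varphi$ with $\sigma$. Its image $P$
is torsion free, so it is a quotient $\varphi$-module of $M^\vee$. The
$\Lambda$-module $P\cap W(R)$ is $\varphi$-stable and spans $P$. By
Lemma~\ref{bounded}, it therefore generates a $\varphi$-stable $W(C)$-lattice in
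$P_C$, so the generic slopes of $P$ are nonnegative. Thus the subobject
$P^\vee\subset M$ lies in $N$. By construction, $x\in(P^\vee)_R$, so $x\in N_C$.

Conversely, let $x\in(N_C)^{\varphi=1}$, and fix a basis of $N$, of size $r$. Since
$R$ is perfect, $\varphi^{-n}$ is given in this basis by $B_n\sigma^{-n}$ for a
matrix $B_n$ over $W(R)[\frac1p]$. The slopes of $N_C$ are nonpositive, so the
Dieudonn\'e--Manin classification shows that the $B_n$ are $p$-adically bounded.
By \eqref{isometric}, there is a $c$ such that all their entries lie in
$p^{-c}W(R)$.

Write the coordinates of $x$ as $\sum_ip^i[x_{j,i}]$ with $x_{j,i}\in C$. Fix
$m\in\bZ$, and choose a nonzero $s\in R$ with $sx_{j,i}\in R$ for all $j$ and all
$i<m+c$. Then $[s]x\in N_R+p^{m+c}W(C)^r$. Applying $\varphi^{-n}$, we get
\[
[s^{1/p^n}]\,x\in N_R+p^mW(C)^r\qquad\text{for every }n\ge0.
\]
Thus $s^{1/p^n}x_{j,i}\in R$ for all $i<m$ and all $n$. The valuation of $C$ has
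rank one, so $x_{j,i}\in R$ for $i<m$. Since $m$ is arbitrary, $x\in N_R$.
\end{proof}

The following lemma is a form of Katz's slope filtration theorem
\cite[\S\S2.4--2.6]{Kat79}. We prove it because we assume that only one vertex is
common to the two polygons.

\begin{lemma}\label{katz}
Suppose that a $\varphi$-module $M$ has exactly $r$ generic slopes that are at
most $1$, and let $\mu$ be their sum. Then $M^{\le1}$ has rank $r$ if and only if
the point $(r,\mu)$ lies on the special Newton polygon.
\end{lemma}

\begin{proof}
If $M^{\le1}$ has rank $r$, then some $r$ special slopes of $M$ add up to $\mu$.
The special polygon thus has height at most $\mu$ at $r$. Equality holds because
it lies on or above the generic polygon.

Conversely, suppose that $(r,\mu)$ lies on the special polygon. It is a vertex of
the generic polygon, so $\mu\in\bZ$. Let $M'$ be $\bigwedge^rM$ with its Frobenius
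divided by $p^\mu$. The generic slopes of $M'$ are nonnegative, $0$ occurs among
them once, and $0$ is a special slope. Choose a basis $\bar e$ of the slope $0$
part of $M'/tM'$, written as a row, such that $\varphi(\bar e)=\bar eU$ with
$U\in\GL_a(W(\bF_v))$. Lift $\bar e$ to a row $e_0$ of elements of $M'$, and set
\[
U_n:=U\sigma(U)\cdots\sigma^{n-1}(U),\qquad e_n:=\varphi^n(e_0)U_n^{-1}.
\]
Then $\varphi(e_n)=e_{n+1}U$ and $e_{n+1}-e_n=\varphi^n(e_1-e_0)U_n^{-1}$, and
$e_1-e_0$ is divisible by $t$. By the condition on the generic slopes and
\eqref{isometric}, the matrices of the $\varphi^n$ have entries in $p^{-c}\Lambda$
for a fixed $c$. Hence the $e_n$ converge $t$-adically, with bounded
denominators, to a lift $e$ of $\bar e$ with $\varphi(e)=eU$.

It follows that $a=1$ and that $e$ spans the slope $0$ line of $M'_C$. This line is
the top exterior power of the part of $M_C$ of slopes at most $1$. So $e$
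satisfies the Pl\"ucker relations, and that part descends to a subspace of
$M\otimes\Frac(\Lambda)$. Its intersection with $M$ is a subobject of rank $r$
with generic slopes at most $1$.
\end{proof}

The last lemma uses the connection. The splitting in its proof is due to Kedlaya;
see \cite{DK17} for this result and for its global version.

\begin{lemma}\label{gap}
Let $Q$ be an $F$-isocrystal that has no generic slope in $[\frac12,\frac32]$. If
$Q^{\le1}=0$, then all the generic slopes of $Q$ exceed $1$.
\end{lemma}

\begin{proof}
Let $\cE$ be the fraction field of the $p$-adic completion of $\Lambda[\frac1t]$.
The slope filtration \cite[14.4.15]{Ked10} gives an exact sequence
$0\to Q_1\to Q_\cE\to Q_2\to0$ in which $Q_1$ has slopes less than $\frac12$ and
$Q_2$ has slopes greater than $\frac32$. It is horizontal by the argument of
Lemma~\ref{horizontal}. We show that it splits compatibly with $\varphi$ and
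$\theta$. Consider the associated extension
\[
0\to H\to\widetilde H\to\cE\to0,\qquad H:=\Hom(Q_2,Q_1).
\]
We need a lift of $1$ to $\widetilde H$ that is fixed by $\varphi$ and killed by
$\theta$.

Every $h\in\widetilde H$ is uniquely of the form
$\sum_{i=0}^{p-1}t^i\varphi(h_i)$, and we set $\psi(h):=h_0$. Then
$\psi\varphi=1$ and $\psi\theta=p\theta\psi$. The operator norm of $\psi^n$ on $H$
is at most the norm of the inverse of the matrix of $\varphi^n$. All the slopes
of $H$ are less than $-1$, so $p^{-n}\psi^n$ tends to $0$ on $H$.

Let $s\in\widetilde H$ lift $1$. Then $\psi(s)-s$ and $\theta(s)$ lie in $H$. Hence
the $\psi^n(s)$ converge to a lift $s_\infty$ of $1$ that is fixed by $\psi$, and
\[
\theta(s_\infty)=\lim p^{-n}\psi^n(\theta(s))=0.
\]
The kernel of $\theta$ on $\widetilde H$ is finite dimensional over
$W(\bF_v)[\frac1p]$, so $\varphi$ is bijective on it, with inverse $\psi$. Thus
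$\varphi(s_\infty)=s_\infty$, as desired.

Restriction of nondegenerate $F$-crystals from $\cO_v$ to $K_v$ is fully faithful
\cite[Thm.~1.1]{dJ98}. The projector onto $Q_1$ therefore comes from an
endomorphism of $Q$. Its image lies in $Q^{\le1}$, so $Q_1=0$.
\end{proof}

\section{The criterion for potential relevance}\label{criterion}

We now translate Proposition~\ref{key} into a statement about the divisible part
of the Brauer group and deduce Theorem~\ref{main}.

\begin{pp}[The $F$-isocrystal of the model]\label{model}
The complex $R\Gamma_\cris(\cX/\Lambda)$ is perfect, and its formation commutes
with base change \cite[\S7]{BO78}. Its linearized Frobenius becomes an
isomorphism after inverting $p$ \cite[1.3]{BO83}. The torsion submodule $T$ of
$H^i_\cris(\cX/\Lambda)[\frac1p]$ thus satisfies $\sigma^*T\cong T$. Since
$\sigma^*$ multiplies its dimension over $W(\bF_v)[\frac1p]$ by $p$, we have
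$T=0$. Consequently,
\[
M:=H^2_\cris(\cX/\Lambda)[\tfrac1p],
\]
with the Gauss--Manin connection, is an $F$-isocrystal, and
\[
M_R=H^2_\cris(\cX_R/W(R))[\tfrac1p],\qquad M_C=H^2_\cris(X_C/W(C))[\tfrac1p].
\]
This is the $F$-isocrystal of \S\ref{defect}. By Lemma~\ref{horizontal}, it does
not matter whether the connection is taken into account in the definition of
$M^{\le1}$.
\end{pp}

\begin{pp}[Flat and crystalline cohomology]\label{syntomic}
Let $(Y,S)$ be one of $(\cX_R,R)$, $(X_C,C)$, $(X_{\Kb},\Kb)$, and set
\[
\textstyle V(Y):=\big(\varprojlim_nH^2(Y,\mu_{p^n})\big)[\frac1p].
\]
By \cite[Thm.~7.3.5]{BL22}, the complex $R\varprojlim R\Gamma(Y,\mu_{p^n})$ is
functorially the fiber of $\varphi/p-1$ from the first step of the Nygaard
filtration to $R\Gamma_\cris(Y/W(S))$. That step becomes the whole complex after
inverting $p$. The groups $H^1(Y,\mu_{p^n})=\Pic(Y)[p^n]$ are finite (for
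$Y=\cX_R$, use Lemma~\ref{kummer}), so they contribute no $\varprojlim^1$. We
obtain a functorial surjection
\begin{equation}\label{comparison}
V(Y)\twoheadrightarrow\big(H^2_\cris(Y/W(S))[\tfrac1p]\big)^{\varphi=p}.
\end{equation}
Its kernel is the cokernel of $\varphi/p-1$ on $H^1_\cris(Y/W(S))[\frac1p]$. This
cokernel vanishes if $S$ is an algebraically closed field. In particular,
$V(X_{\Kb})=V(X_C)$ by the Dieudonn\'e--Manin classification.

Let $D(Y)$ be the maximal divisible subgroup of $\Br(Y)[p^\infty]$. Sending
$p^{-j}(a_n)_n$ to the Brauer class of $a_j$ defines a map $V(Y)\to D(Y)$. It is
surjective by the Kummer sequence, because the groups $\Pic(Y)/p^n$ have
surjective transition maps. Hence $D(X_{\Kb})\to D(X_C)$ is surjective too.
\end{pp}

\begin{thm}\label{divisible}
All the classes in $D(X_{\Kb})$ extend if and only if $\delta_v=0$.
\end{thm}

\begin{proof}
By \S\ref{syntomic}, we may consider $D(X_C)$ instead. If $V(\cX_R)\to V(X_C)$ is
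surjective, then all the classes in $D(X_C)$ extend. Conversely, suppose that they
do, and let $(a_n)_n\in\varprojlim H^2(X_C,\mu_{p^n})$. The Brauer class of each
$a_n$ lies in $D(X_C)$, so $a_n$ extends uniquely by Lemma~\ref{kummer}. By
uniqueness, the extensions are compatible. Hence $V(\cX_R)\to V(X_C)$ is
surjective.

The map \eqref{comparison} is surjective for $\cX_R$ and bijective for $X_C$. So
$V(\cX_R)\to V(X_C)$ has the same cokernel as
$(M_R)^{\varphi=p}\to(M_C)^{\varphi=p}$. By Proposition~\ref{key}, this cokernel
has dimension $\delta_v$ over $\mathbb{Q}_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]\hfill
\begin{enumerate}
\item The case $\Pic^\tau_X\neq0$ is Proposition~\ref{pic}. The case $U_X\neq0$
follows from Proposition~\ref{unipotent} and Corollary~\ref{nonextend}. Suppose
that $\delta_v>0$, and let $n\ge0$. By Theorem~\ref{divisible} and divisibility,
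there is an $\alpha\in D(X_{\Kb})$ such that $p^n\alpha$ does not extend. Descend
$\alpha$ to a class of $p$-power order over a finite extension of $K$, and apply
Corollary~\ref{nonextend} to $p^n\alpha$. We obtain $P$ and $Q$ with
$p^n(\alpha(P)-\alpha(Q))\neq0$.

\item Embed $L_w$ into $C$ over $K_v$. The image of $p^e\alpha$ in $\Br(X_{\Kb})$
is the sum of a class in $D(X_{\Kb})$ and a class of order prime to $p$. It
extends by Theorem~\ref{divisible} and Proposition~\ref{ord-extend}. By
Proposition~\ref{descent}, $p^e\alpha$ is constant on $X(L_w)$.

\item By \ref{main-a} and \ref{main-b}, it suffices to show that $\Br(X_{\Kb})$ is
$p$-divisible when $X$ is a surface with $U_X=0$. We use flat duality for surfaces
\cite{Mil76}, \cite[\S3]{Ber81}. It states that the $H^i(X_{\Kb},\mu_p)$ are the
groups of points of perfect unipotent group schemes, whose identity components
are dual in degrees $i$ and $5-i$, and whose component groups are dual in degrees
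$i$ and $4-i$. Here $H^2(X_{\Kb},\mu_p)$ is finite because $U_X=0$, and
$H^1(X_{\Kb},\mu_p)=0$ because $\Pic^\tau_X=0$ by Proposition~\ref{descent}. Hence
$H^3(X_{\Kb},\mu_p)$ vanishes, and so does its subgroup $\Br(X_{\Kb})/p$.

\item Combine Propositions~\ref{ord-extend} and~\ref{descent}. \qedhere
\end{enumerate}
\end{proof}

\section{Newton polygons and K3 surfaces}\label{applications}

It remains to compute $\delta_v$. We keep the $F$-isocrystal $M$ of
\S\ref{model}.

\begin{proof}[Proof of Theorem~\ref{newton}]
Let $(r,\mu)$ be the right endpoint of the slope $1$ edge of the generic polygon.
If it lies on the special polygon, then $M^{\le1}$ has rank $r$ by
Lemma~\ref{katz}, so $\delta_v=0$.

Conversely, suppose that $\delta_v=0$ and that $1$ is the only generic slope in
$[\frac12,\frac32]$. By Lemma~\ref{horizontal}, $M/M^{\le1}$ is an
$F$-isocrystal, and Lemma~\ref{gap} applies to it. Hence $M^{\le1}$ has rank $r$,
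and $(r,\mu)$ lies on the special polygon by Lemma~\ref{katz}. The slopes of both
polygons are symmetric about $1$ by \cite{Suh12} (for surfaces, by Poincar\'e
duality). Thus the left endpoint of the edge also lies on the special polygon.
This polygon is convex and lies on or above the edge, so it contains the edge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ordinary}]
If $X$ is a K3 surface, then so is $X_v$, because its canonical bundle is trivial
and $\chi(\cO_{X_v})=2$. In both cases, $\Pic^\tau_{X_v}=0$ (for surfaces in
$\bP^3$, see \cite[XI, 1.5 and 1.8]{SGA7II}). Moreover, $X$ and $X_v$ have torsion
free crystalline cohomology and the same Hodge numbers. Each of them is therefore
ordinary exactly when its Newton polygon in degree $2$ equals the common Hodge
polygon \cite[7.3]{BK86}.

If $X_v$ is ordinary, we apply Theorem~\ref{main}~\ref{main-d}. If it is not, the
special polygon differs from the generic one. The latter has slopes in
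$\{0,1,2\}$, so the special polygon misses an endpoint of its slope $1$ edge. Then
$\delta_v>0$ by Theorem~\ref{newton}, and we apply
Theorem~\ref{main}~\ref{main-a}.
\end{proof}

\begin{prop}\label{K3}
Let $X$ be a K3 surface of height $h$, and let $h_v\ge h$ be the height of $X_v$.
The place $v$ fails to be potentially relevant in exactly the following cases:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $h_v=h<\infty$;
\item $2\le h<h_v=\infty$, and $M$ has a subobject of rank $22-2h$ all of whose
generic slopes are $1$.
\end{enumerate}
In particular, $v$ is potentially relevant whenever $h<h_v<\infty$.
\end{prop}

\begin{proof}
We have $U_X\neq0$ exactly when $h=\infty$, as recalled in
\cite[Introduction]{LS26}. By Theorem~\ref{main}~\ref{main-c}, we may thus assume
that $h<\infty$, and we must show that $\delta_v=0$ exactly in the listed cases.
The generic slopes are $1-\frac1h$, $1$, $1+\frac1h$, with multiplicities $h$,
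$22-2h$, $h$. We have $\delta_v=0$ in case (1) by Theorem~\ref{newton}, and in
case (2) by definition.

Conversely, suppose that $\delta_v=0$ and $h_v>h$. Then $h\ge2$ by
Theorem~\ref{newton}. The multiplicity of $1-\frac1h$ in $(M^{\le1})_C$ is
divisible by $h$, so $M^{\le1}$ has rank $22-h$ or $22-2h$. The point
$(22-h,21-h)$ lies strictly below the special polygon, so Lemma~\ref{katz}
excludes the first value. Thus $M^{\le1}$ has rank $22-2h$ and all its generic
slopes are $1$. All its special slopes are then $1$ as well. If $h_v$ were finite,
the slope $1$ would occur in $H^2_\cris(X_v)$ only $22-2h_v<22-2h$ times. Hence
$h_v=\infty$.
\end{proof}

\begin{eg}\label{quartic}
We exhibit, for every $p$, an ordinary K3 surface with a potentially relevant good
place. A smooth quartic $f(x_0,\dots,x_3)=0$ is ordinary if and only if the
coefficient $A(f)$ of $(x_0x_1x_2x_3)^{p-1}$ in $f^{p-1}$ is nonzero. The singular
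quartics form an irreducible proper closed subset of the space of quartics. It
contains $x_0x_1x_2x_3$, at which $A$ equals $1$, so it contains no component of
the hypersurface $A=0$. Hence there is a smooth quartic $f_0$ over some $\bF_q$
with $A(f_0)=0$. Let
\[
X\colon\ f_0+t\,x_0x_1x_2x_3=0\qquad\text{over }K=\bF_q(t).
\]
The polynomial $A(f_0+t\,x_0x_1x_2x_3)$ is monic of degree $p-1$ in $t$, so $X$ is
an ordinary K3 surface. By Corollary~\ref{ordinary}, the good place $t=0$ is
potentially relevant.

In Corollary~\ref{nonextend} we may take $L_0$ so large that $X(L_0)\neq\emptyset$.
Changing a rational point of $X_L$ at the single good place $w$ then produces an
adelic point outside the Brauer--Manin set. Thus this set is not defined by
conditions at the bad places alone.

For $p=3$, we may take $q=3$ and $f_0=x_0^4+x_1^4+x_2^4+x_3^4$, so that
$A(f_0+t\,x_0x_1x_2x_3)=t^2$. The equation of $X$ has smooth reduction away from
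$t=\infty$ and $t^4=1$. Among these good places, $t=0$ is the only potentially
relevant one.
\end{eg}

\end{document}
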